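\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Elliptic curve configurations and the bound $-3$]
{Elliptic curve configurations, complex multiplication and the bound $-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roulleau proved that the elliptic $H$-constant of an Abelian surface is at
least $-4$. We show that, for every $\eps>0$, it is at least $-3-\eps$ outside
finitely many isogeny classes. The number $-3$ is optimal. For the square of an
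elliptic curve without complex multiplication, we prove that the constant is
exactly $-3$, give a sharp Hirzebruch-type inequality, and classify the
configurations of index $-3$.
\end{abstract}
\maketitle

\section*{Introduction}

Harbourne constants were defined in \cite{BDHH} in order to follow the Bounded
Negativity Conjecture through blow-ups. Let $C$ be a reduced curve on a smooth
complex projective surface $X$, and let $\bar C$ be its strict transform in the
blow-up of a finite set $\mathcal P\neq\emptyset$. One puts
\[
H(C,\mathcal P)=\frac{\bar C^2}{|\mathcal P|},\qquad
H(C)=\inf_{\mathcal P}H(C,\mathcal P).
\]
The elliptic $H$-constant $H_{El,X}$ is the infimum of $H(C)$ over the finite
unions $C$ of smooth elliptic curves.

Let $C$ be such a configuration on an Abelian surface $A$. We always assume that
$C$ is singular, since otherwise $H(C)=-1$. Write $t_k$ for the number of points
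of multiplicity $k$, and $f_i=\sum_{k\ge2}k^it_k$. The main theorem of Roulleau
\cite{Ro} states that
\begin{equation}\label{eq:Ro}
H(C)=-\frac{f_1}{f_0}\ \ge\ \frac{t_2+\frac14t_3}{f_0}-4,
\end{equation}
so that $H_{El,A}\ge-4$, and that $H_{El,A}$ depends only on the isogeny class
of $A$. The same paper shows that the constant is $-2$ for a product of two
non-isogenous elliptic curves. On a square $E\times E$ it is at most $-3$, as one
sees from the union $T_E$ of the two axes and the diagonal. Only the squares
therefore remain to be understood.

For an imaginary quadratic field $K$, let $A_K$ be the square of an elliptic
curve with complex multiplication by $K$. Configurations of Hirzebruch \cite{Hi}
and Holzapfel \cite{Ho} give $H_{El,A_K}=-4$ for $K=\QQ(\sqrt{-3})$ and
$K=\QQ(i)$. Later work such as \cite{LP,Ro2} treats other curves and other
surfaces. To our knowledge, no lower bound better than $-4$ has been published for
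any square. We prove that constants bounded away from $-3$ are sporadic.

\begin{thm}\label{thm:main}
Let $\eps>0$. Outside finitely many isogeny classes of Abelian surfaces, every
configuration $C$ of elliptic curves and every set $\mathcal P$ satisfy
\[
H(C,\mathcal P)\ge-3-\eps .
\]
Consequently $H_{El,A_K}\to-3$ as $|\operatorname{disc}K|\to\infty$.
\end{thm}

Without complex multiplication the result is exact.

\begin{thm}\label{thm:nonCM}
Suppose that $A$ is not isogenous to any $A_K$. Every configuration $C$ of
elliptic curves on $A$ satisfies
\begin{equation}\label{eq:nonCM}
t_2\ \ge\ \sum_{k\ge4}\frac{k(k-3)}2\,t_k
\end{equation}
and $H(C)\ge-3$. One has $H(C)=-3$ if and only if a translate of $C$ is the
pull-back of $T_E$ by an isogeny $A\to E\times E$. In particular
$H_{El,E\times E}=-3$ whenever $E$ has no complex multiplication.
\end{thm}

We use neither branched covers nor the Miyaoka--Yau inequality. We lift $C$ to an
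arrangement of lines in $\CC^2$ and show that the condition $f_1>(3+\eps)f_0$
forces a rigidity property, which is already visible on a number of lines bounded
in terms of $\eps$. This leaves finitely many possibilities for a certain non-real
cross ratio, and that cross ratio generates $K$. The argument is by compactness
and does not list the exceptions. We do not know whether $\eps$ can be removed from
Theorem \ref{thm:main}.

Several ideas come from elsewhere. Balancing a Hermitian metric and estimating a
Gram matrix is the method of Dvir--Saraf--Wigderson \cite{DSW} and de
Borbon--Panov \cite{dBP}. Rigidity has been deduced from an abundance of
incidences in \cite{DGOS} and, by passing to small cells, in \cite{CSY}. Lemma
\ref{lem:growth} combines Clarkson--Shor sampling \cite{CS} with a count of scales
in the spirit of \cite{BS}. The choice of scale in Proposition \ref{prop:zoom} is
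an energy increment, as in Szemer\'edi's regularity lemma. Proposition
\ref{prop:real} applies to a wiring diagram the argument of Melchior \cite{Me},
which gives the value $-3$ for real line arrangements in \cite{BDHH}.

Section \ref{sec:designs} contains the basic inequalities and the proof of Theorem
\ref{thm:nonCM}. Section \ref{sec:rigid} proves the rigidity statement, and Section
\ref{sec:zoom} reduces the number of lines. Theorem \ref{thm:main} is proved in
Section \ref{sec:CM}. The last section discusses the exceptional surfaces.

\section{Arrangements of elliptic curves and designs}\label{sec:designs}

Give $\CC^2$ its standard Hermitian metric. An affine line has an equation
$\alpha(z)=x$, where $\alpha$ is a linear form of norm $1$. We identify the space
$\PP^1$ of directions with the unit sphere of $\RR^3$, so that forms
$\alpha,\alpha'$ with directions $v,v'$ satisfy
\begin{equation}\label{eq:s}
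s:=|\det(\alpha,\alpha')|^2=1-|\langle\alpha,\alpha'\rangle|^2
=\tfrac12(1-v\cdot v').
\end{equation}
This is the real Jacobian of $(\alpha,\alpha')$. We call $\sqrt s=\frac12|v-v'|$
the \emph{angle}; it is a distance on $\PP^1$. If $\ell$ and $\ell'$ meet at $q$
and $p\in\ell$, then $\dist(p,\ell')=\sqrt s\,|p-q|$.

The translation invariant Radon measures on the space of lines are the measures
$\mu_m=dm(v)\,dx$, where $m$ is a finite measure on $\PP^1$ and $dx$ is area. The
Hermitian form $\int|\alpha(z)|^2dm$ attached to $\mu_m$ does not depend on the
linear coordinates: dividing an equation by $\lambda$ multiplies the density of
the constants $x$ by $|\lambda|^2$. So if $m$ involves at least two directions, a
linear change of coordinates gives $\int\alpha\alpha^*dm=\frac12\mathrm{Id}$.
Equivalently, $m$ is a probability measure with $\int v\,dm=0$. We then say that
$m$ is \emph{balanced}. A direction has mass at most $\frac12$ for a balanced
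measure, and less than $\frac12$ if the measure involves three directions.

A \emph{design} consists of a compact metric space $\Omega$, a unit form
$\alpha_\omega$ depending continuously on $\omega\in\Omega$, a measure $m$ on
$\Omega$ whose image in $\PP^1$ is balanced, and a measure $\rho$ on the finite
subsets $S\subset\Omega$ with $|S|\ge2$, such that
\begin{equation}\label{eq:design}
\int\sum_{\omega\ne\omega'\in S}g(\omega,\omega')\,d\rho(S)
=\iint g\,s\,dm\,dm
\end{equation}
for all bounded Borel functions $g$. The sum is over ordered pairs. The elements
of almost every $S$ have distinct directions. Put $F_i=\int|S|^id\rho$. Taking
$g=1$ gives $F_2-F_1=\frac12$, and $F_1^2\le F_0F_2$ by Cauchy--Schwarz.

\begin{lem}\label{lem:basic}
Every design satisfies $F_1\ge\frac16$, $F_2\le4F_1$ and $F_1\le4F_0$. If almost
all directions lie on one circle, then $F_2\le3F_1$ and $F_1\le3F_0$. If moreover
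$F_1=3F_0$, then almost every $S$ has three elements, and their directions have
sum $0$.
\end{lem}

\begin{proof}
The matrix $D=\int vv^{t}dm$ has trace $1$. With the Hilbert--Schmidt norm,
\[
0\le\int\Big|\sum_{\omega\in S}v_\omega\Big|^2d\rho
=F_1+\frac12\iint(v\cdot v')(1-v\cdot v')\,dm\,dm=F_1-\frac12\|D\|^2 .
\]
As $\|D\|^2\ge\frac13$, we get $F_1\ge\frac16$, that is, $F_2\le4F_1$. If the
directions lie on a circle, its plane contains the barycentre $0$. Then $D$ has
rank at most $2$, so $F_1\ge\frac14$, that is, $F_2\le3F_1$. The other assertions
follow from $F_1^2\le F_0F_2$ and the cases of equality.
\end{proof}

A configuration $C=\sum C_i$ on $A=\CC^2/\Lambda$ defines a design. The curve
$C_i$ lifts to the lines $\alpha_i(z)\in x_i+\alpha_i(\Lambda)$. Let $m_i$ be the
inverse of the covolume of the lattice $\alpha_i(\Lambda)\subset\CC$, and choose
coordinates in which these masses are balanced. The Jacobian \eqref{eq:s} gives
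\[
|C_i\cap C_j|=m_im_j\,s(\alpha_i,\alpha_j)\operatorname{vol}(A)\qquad(i\ne j).
\]
Take for $\Omega$ the set of components. For each singular point, give mass
$1/\operatorname{vol}(A)$ to the set of components through it. Then
\eqref{eq:design} holds and $F_i=f_i/\operatorname{vol}(A)$.

\begin{proof}[Proof of Theorem \ref{thm:nonCM}]
If $A$ is not isogenous to a square, only two directions occur. An elliptic
subgroup of $E\times E$ is the image of a homomorphism $E\to E\times E$, so its
direction belongs to $\PP^1(\operatorname{End}(E)\otimes\QQ)$. Under our
hypothesis the directions therefore lie on a circle, and this property is
preserved by linear changes of coordinates. Lemma \ref{lem:basic} gives
$f_2\le3f_1$, which is \eqref{eq:nonCM}, and $H(C)=-f_1/f_0\ge-3$.

Suppose that $H(C)=-3$. All singular points are triple, and any two distinct
directions satisfy $v\cdot v'=-\frac12$, so there are exactly three directions. Put
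the origin at a singular point and write the lifted lines as $x\in X$, $y\in Y$,
$x+y\in W$. These three sets contain $0$, and
\[
X+Y\subset W,\qquad W-X\subset Y,\qquad W-Y\subset X.
\]
Hence they are all equal to one lattice $\Gamma$, and $\Lambda\subset\Gamma^2$.
Thus $C$ is the pull-back of $T_{\CC/\Gamma}$. The converse is clear.
\end{proof}

We now study designs which cannot be improved by deleting elements. For a real
number $h$ and a Borel set $I\subset\Omega$, put
\[
e_h(I)=\int_{|S\cap I|\ge2}(|S\cap I|-h)\,d\rho .
\]
The design is \emph{extremal} if, for some $h>3$, one has $e_h(\Omega)=0$ and
$e_h(I)\le0$ for all $I$. Then $F_1>3F_0$ and $F_2>3F_1$. We call $I$ a
\emph{flat} if almost every $S$ satisfies $S\subset I$ or $|S\cap I|\le1$.

\begin{lem}\label{lem:flat}
In an extremal design, a flat has mass $1$ or mass at most $\frac12$.
\end{lem}

\begin{proof}
Let $J=\Omega\setminus I$, $\beta=m(J)$, and write
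$[I,J]=\iint_{I\times J}s\,dm\,dm$. For almost every $S\not\subset I$, the numbers
$i=|S\cap I|\le1$ and $j=|S\cap J|$ satisfy $j(j-1)-ij\ge2(i+j-3)$. Integrating,
\[
[J,J]-[I,J]\ \ge\ 2\int_{S\not\subset I}(|S|-h)\,d\rho
=2\big(e_h(\Omega)-e_h(I)\big)\ge0 .
\]
By \eqref{eq:s}, $[J,J]+[I,J]=\beta/2$ and $[J,J]\le\beta^2/2$. So
$\beta/2\le\beta^2$.
\end{proof}

\begin{prop}\label{prop:key}
Consider an extremal design and a Borel function $c:\Omega\to\CC$. Suppose that
for almost every $S$ there is $Z_S\in\CC^2$ with $c=\alpha(Z_S)$ on $S$. Then
there is $Z\in\CC^2$ with $c=\alpha(Z)$ almost everywhere.
\end{prop}

\begin{proof}
Suppose not. Put $\xi=(\alpha,c)\in\CC^3$ and consider the linear forms
$\phi(\xi)=\phi_0c+\alpha(Z)$. For $\phi\ne0$ the set $\{\phi(\xi)=0\}$ has mass
at most $\frac12$. Indeed it is a flat of mass less than $1$ if $\phi_0\neq0$, and
it has a single direction if $\phi_0=0$. By compactness there is $\eta>0$ such
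that, for every $\phi$, the set $\{|\phi(\xi)|\ge\eta|\phi||\xi|\}$ has mass at
least $\frac25$. For $\phi_0\ne0$ define
\[
g_\phi=\frac{1+|\phi(\xi)|^2}{|\xi|^2},\qquad
\Psi(\phi)=\int\log g_\phi\,dm-\frac14\log|\phi_0|^2 .
\]
Write $u=1+|\phi|^2$. By Cauchy--Schwarz, $|\phi_0|^2/u\le g_\phi\le u$
everywhere, and $\Psi$ can be differentiated under the integral sign. Outside a
fixed set of mass at most $\frac1{20}$, the norm $|\xi|$ is bounded, so
$g_\phi\ge\mathrm{const}>0$. On a set of mass at least $\frac7{20}$ we even have
$g_\phi\ge\mathrm{const}\cdot u$. Therefore
\[
\Psi(\phi)\ge\frac1{10}\log u+\frac15\log\frac u{|\phi_0|^2}-O(1),
\]
and $\Psi$ attains its minimum. Replace $c$ by $\phi(\xi)$ for a minimizing
$\phi$; the hypothesis is preserved. With $\sigma=1/(1+|c|^2)$, the equations of a
critical point read
\[
\int\sigma\,\bar c\,\alpha\,dm=0,\qquad\int\sigma\,dm=\frac34 .
\]

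Consider the unit vectors $y=\sqrt\sigma\,(\alpha,c)$. Those attached to one set
$S$ lie in a plane, so
$\sum_{\omega,\omega'\in S}|\langle y_\omega,y_{\omega'}\rangle|^2\ge|S|^2/2$. By
\eqref{eq:s} and \eqref{eq:design},
\[
\tfrac12F_2-F_1\le\iint s\,|\langle y,y'\rangle|^2dm\,dm=\|R\|^2-\|T\|^2,
\]
where $R=\int yy^*dm$ and $T=\int(\alpha\otimes y)(\alpha\otimes y)^*dm$. The
matrix $R$ is block diagonal, with blocks $R_1=\int\sigma\alpha\alpha^*dm$ and
$\frac14$. The diagonal blocks of $T$ are
\[
T_1=\int\sigma(\alpha\otimes\alpha)(\alpha\otimes\alpha)^*dm,\qquad
T_2=\tfrac12\mathrm{Id}-R_1 .
\]
The block $T_1$ has trace $\frac34$ and rank at most $3$, so
$\|T_1\|^2\ge\frac3{16}$. Also
$\|R_1\|^2-\|T_2\|^2=\operatorname{tr}R_1-\frac12=\frac14$. Hence
\[
\tfrac12F_2-F_1\le\tfrac14+\tfrac1{16}-\tfrac3{16}=\tfrac18=\tfrac14(F_2-F_1).
\]
This says that $F_2\le3F_1$, a contradiction.
\end{proof}

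\section{Rigidity of uniform arrangements of lines}\label{sec:rigid}

\subsection{Uniform sequences}
An \emph{arrangement} is a finite set $L$ of affine lines in $\CC^2$. A
\emph{vertex} is a point $p$ lying on $k_p\ge2$ of them. Summing over vertices,
put
\[
\nu_L=\sum_pk_p(k_p-1)\delta_p,\qquad e_h(L,U)=\sum_{p\in U}(k_p-h).
\]
A vertex is \emph{$\theta$-good} if $k_p\ge3$ and the angles between its lines are
all at least $\theta$. Its multiplicity is then at most an integer $k(\theta)$.

A sequence $(L_n)$ \emph{converges} to a Radon measure $\mu$ on the space of
lines, with \emph{rate} $N_n\to\infty$, if
$N_n^{-1}\sum_{\ell\in L_n}\delta_\ell\to\mu$ vaguely. Let $V$ be either $\CC^2$ or
a real vector plane which spans $\CC^2$. The sequence is \emph{uniform}, of
\emph{complex} or \emph{real} type respectively, if $\mu$ involves at least two
directions, is invariant under translations by $V$, and is carried by the lines
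which meet $V$ in half its dimension. It has \emph{positive $h$-excess} if
$\limsup N_n^{-2}e_h(L_n,U)>0$ for some ball $U$.

We use the Szemer\'edi--Trotter theorem over $\CC$, due to T\'oth \cite{To} and
Zahl \cite{Za}: for $k\ge2$, the number of points lying on at least $k$ out of $d$
given lines is $O(d^2/k^3+d/k)$.

\begin{lem}\label{lem:uniform}
Let $(L_n)$ converge to $\mu$ and let $U$ be a ball.

\emph{(a)} If the sequence is uniform, then $N_n^{-2}\nu_{L_n}$ tends to a Haar
measure on $V$. For each $\eta>0$ there is $\theta>0$ such that, for large $n$,
the vertices in $U$ where two lines meet at an angle less than $\theta$ have
$\nu_{L_n}$-mass at most $\eta N_n^2$.

\emph{(b)} If $\mu$ involves at most two directions, then for every $\theta>0$
there are $o(N_n^2)$ $\theta$-good vertices in $U$.
\end{lem}

\begin{proof}
(a) The pairs of lines with a common point in $\bar U$ form a compact set. It
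meets the set of parallel pairs only along the diagonal, which is null for
$\mu\otimes\mu$. So the pairs which meet in $U$ at a small angle are negligible.
On the other pairs the intersection point is continuous, and the first assertion
follows. Pencils are $\mu$-null, so by compactness the largest multiplicity in $U$
is $o(N_n)$. By the Szemer\'edi--Trotter theorem, the vertices in $U$ with $k_p>k$
have mass $O(N_n^2/k)+o(N_n^2)$. Now choose first $k$ and then $\theta$.

(b) A good vertex lies on a line making an angle at least $\theta/2$ with both
directions. Only $o(N_n)$ such lines meet $U$, and each has $O(N_n)$ vertices
there.
\end{proof}

For a uniform sequence, every limit of $N_n^{-2}\sum(k_p-h)\delta_p$ thus has a
bounded density on $V$. So positive $h$-excess does not depend on the linear
coordinates, and it persists when $h$ is slightly increased. By (a) and (b),
positive $3$-excess requires at least three directions.

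Let $(L_n)$ converge to $\mu_m$ with $m$ balanced. Let $\Omega$ be a compact
metric space with a continuous family of unit forms $\alpha_\omega$. Suppose that
each line of $L_n$ carries a \emph{label} $\omega\in\Omega$ having the same
direction as the line. Along a subsequence, the labelled lines converge to a
measure $\tilde\mu=\pi_\ell(d\omega)\,\mu_m(d\ell)$, where the $\pi_\ell$ are
probability measures. Put
\[
m_z=\int\pi_{\ell(z,v)}\,dm(v),
\]
where $\ell(z,v)$ is the line through $z$ with direction $v$. On the pairs formed
by a labelled line and one of its points, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\tilde\mu(d\ell,d\omega)\,\mathrm{area}_\ell(dz)=dz\,m_z(d\omega).
\end{equation}
Call a Borel set $I\subset\Omega$ \emph{regular} if the labels in $\partial I$ are
$\tilde\mu$-null, and let $L_n^I$ consist of the lines with label in $I$.

\begin{lem}\label{lem:limit}
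After passing to a subsequence, there are designs $(\Omega,m_z,\rho_z)$, defined
for almost all $z$, whose functions $e_h=e_h^z$ have the following properties for
every regular $I$.

\emph{(a)} $N_n^{-2}e_h(L_n^I,U)\to\int_Ue_h^z(I)\,dz$ for every ball $U$.

\emph{(b)} If $e_h^z(I)>0$ on a set of positive measure, then suitable homothetic
images of the $L_n^I$ form a uniform sequence of complex type with positive
$h$-excess.
\end{lem}

\begin{proof}
Let $S_p$ be the set of labels at $p$. We may assume that, for each $k$, the
measures $N_n^{-2}\sum_{k_p=k}\delta_{(p,S_p)}$ converge on
$\CC^2\times\Omega^k/\mathfrak S_k$. By Lemma \ref{lem:uniform}(a) the sum of the
limits has the form $dz\,\rho_z$, repeated directions have mass zero, and no pairs
are lost as $k\to\infty$. This gives (a). On non-parallel pairs, the Jacobian
\eqref{eq:s} identifies $\tilde\mu\otimes\tilde\mu$ with
$s\,dz\,m_z\otimes m_z$. Counting the same pairs vertex by vertex gives
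\eqref{eq:design} for almost all $z$.

For (b), choose a Lebesgue point $z_0$ of $z\mapsto e_h^z(I)$ with positive value.
By Fubini we may also require that, for almost every $v$, the line $\ell(z_0,v)$
is a Lebesgue point of $\ell\mapsto\pi_\ell(I)$ among the lines of direction $v$.
Magnify $L_n^I$ about $z_0$ by a factor $1/r_n$, where $r_n\to0$ slowly. The new
sequence converges to $\mu_{m'}$ with rate $N_nr_n^2$, where
$dm'(v)=\pi_{\ell(z_0,v)}(I)\,dm(v)$, and it has positive $h$-excess. The measure
$m'$ involves two directions because $e_h^{z_0}(I)\ne0$.
\end{proof}

\subsection{Deformations}
A first order \emph{deformation} of $L$ assigns a velocity $Z(p)\in\CC^2$ to each
vertex and an affine function $c_\ell:\ell\to\CC$ to each line, in such a way that
$c_\ell(p)=\alpha_\ell(Z(p))$ for all vertices $p\in\ell$. A projective vector
field $W(z)=w+Pz+\varphi(z)z$, with $P$ and $\varphi$ linear, defines a deformation
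$c^W_\ell=\alpha_\ell(W)|_\ell$.

A \emph{cross ratio of $L$} is the cross ratio of four distinct vertices on a line
of $L$. Its derivative under a projective field is zero. We say that $L$ is
\emph{flexible} if it has a deformation under which every non-real cross ratio has
non-zero derivative. This property passes to subsets and to affine images.

\begin{lem}\label{lem:fields}
For each $d$ there is a finite set $\mathcal K_d$ of imaginary quadratic fields
such that every arrangement of at most $d$ lines, defined over an imaginary
quadratic field $K\notin\mathcal K_d$, is flexible.
\end{lem}

\begin{proof}
Partition the ordered arrangements of at most $d$ lines into finitely many smooth
varieties, on each of which the parallel pairs and the concurrent triples are
fixed. Tangent vectors to these varieties are deformations. The cross ratios are
regular functions on them, so they have finitely many critical values in all. Let
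$\mathcal K_d$ consist of the imaginary quadratic fields which contain a non-real
critical value. At an arrangement defined over $K\notin\mathcal K_d$, every
non-real cross ratio has non-zero differential, and a general tangent vector does
what is required.
\end{proof}

\begin{prop}\label{prop:rigid}
A uniform sequence of complex type consisting of flexible arrangements does not
have positive $3$-excess.
\end{prop}

\begin{proof}
\emph{Step 1: an extremal sequence.} Let $h$ be the supremum of the numbers $h'$
for which some such sequence has positive $h'$-excess. Lemmas \ref{lem:basic} and
\ref{lem:limit}(a) give $h\le4$. If the proposition fails, then $h>3$.

For each $i$ take a sequence with positive $(h-1/i)$-excess. After an affine change
of coordinates, and multiplying the rate by a constant, its limit is balanced and
the excess occurs on the unit ball $B$. Balanced measures form a compact set. By
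choosing a late term from each sequence, we obtain flexible arrangements
$L_n\to\mu_m$, with $m$ balanced and
\[
\liminf N_n^{-2}e_h(L_n,B)\ge0 .
\]

For any labelling, the designs of Lemma \ref{lem:limit} are then extremal for
almost all $z\in B$. To see this, take a countable algebra of regular sets which
generates the Borel sets. By Lemma \ref{lem:limit}(b) and the definition of $h$,
for almost all $z$ we have $e^z_h\le0$ on this algebra. The inequality extends to
all Borel sets, since \eqref{eq:design} gives
$|e^z_h(I)-e^z_h(I')|\le h\,m_z(I\triangle I')$. Finally
$\int_Be_h^z(\Omega)\,dz\ge0$, so $e^z_h(\Omega)=0$ almost everywhere in $B$.

By Lemma \ref{lem:basic}, the support of $m$ is not contained in a circle. In
particular there is $\theta>0$ such that the directions within angle $\theta$ of
any given one have mass at most $\frac12-\theta$. Put $\delta=\theta^5$.

\emph{Step 2: normalizing the deformations.} Choose a deformation $(c_\ell)$ of
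$L_n$ as in the definition of flexibility. To a unit form
$\alpha=(\alpha_1,\alpha_2)$ attach $\beta=(-\bar\alpha_2,\bar\alpha_1)$. Write
$c_\ell=a_\ell+b_\ell\beta_\ell$ and $\|c_\ell\|=|a_\ell|+|b_\ell|$. Let
\[
\sigma_n=\min_{W,\,L^0}\ \max_{\ell\in L^0}\|c_\ell-c_\ell^W\|,
\]
where $W$ is a projective field and $L^0$ is obtained by removing at most
$\delta N_n$ lines from those which meet $B$.

We claim that $\sigma_n>0$ for large $n$. A limit $\mu^0\le\mu_m$ of sets $L^0$
has mass at least $\pi-\delta>\pi/2$, so it involves two directions. On a line of
its support, it therefore cuts out a non-zero absolutely continuous measure. So
four lines of the support meet that line in points with non-real cross ratio. The
same then holds for five lines of $L^0$ when $n$ is large. If $\sigma_n$ were zero,
this cross ratio would have derivative zero. The claim follows.

After subtracting a projective field and dividing by $\sigma_n$, we may assume
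that $\sigma_n=1$ and that the minimum is attained at $W=0$. Label $\ell$ by
\[
(\alpha_\ell,[a_\ell:b_\ell:1])\in\Omega=S^3\times\PP^2,
\]
and apply Lemma \ref{lem:limit}. Let $J$ be the set of labels
$(\alpha,[a:b:u])$ with $u=0$. The lines with label in $J$ which meet $B$ have
$\tilde\mu$-mass at most $\delta$.

\emph{Step 3: this mass is zero.} Three labelled lines through a point $z$ satisfy
\begin{equation}\label{eq:relation}
\sum_{\text{cyclic}}\det(\alpha',\alpha'')\,u'u''\,\big(a+b\beta(z)\big)=0 .
\end{equation}
This condition is closed, so it holds in $\rho_z$-almost every $S$, for almost all
$z$. If $u=0$ and $u'u''\ne0$, it gives $a+b\beta(z)=0$. That happens for at most
one point of the labelled line, so it is a null event by \eqref{eq:fubini}. Thus
$\Omega\setminus J$ is a flat for almost all $z$. By Lemma \ref{lem:flat}, we have
$m_z(J)=0$ for almost all $z\in B$ outside
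\[
B_J=\{z\in B:\ m_z(J)\ge\tfrac12\}.
\]

Suppose that $B_J$ has positive measure. For $z\in B_J$, the labels in $J$ making
an angle at least $\theta$ with any given direction have $m_z$-mass at least
$\theta$. A line through $z$ making an angle at least $\theta$ with $z^\perp$ is
within distance $\sqrt{1-\theta^2}$ of $0$. By \eqref{eq:fubini}, some line
$\ell_0$ with label in $J$ therefore cuts $B$ in a disc of radius at least
$\theta$, almost all of whose points are in $B_J$. The lines with label in $J$
which cross this disc have mass
\[
\int_{\ell_0\cap B}\int_Js(\alpha_{\ell_0},\alpha_\omega)\,dm_z(\omega)\,
\mathrm{area}(dz)\ \ge\ \pi\theta^2\cdot\theta^3>\delta .
\]
This is impossible. So almost all labels of lines meeting $B$ have $u=1$, and they
define affine functions $c=a+b\beta$.

\emph{Step 4: the limit is projective.} By \eqref{eq:relation}, Proposition
\ref{prop:key} applies to the function $a+b\beta(z)$ for almost every $z\in B$. It
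gives a unique vector $Z(z)$, measurable in $z$. By \eqref{eq:fubini}, for almost
every labelled line,
\begin{equation}\label{eq:Z}
\alpha(Z)=c\quad\text{almost everywhere on }\ell\cap B .
\end{equation}

The field $Z$ is locally bounded. Indeed, fix three directions in which
$\alpha(Z)$ is affine along almost every line. Given $\eta>0$, these affine
functions are bounded on $B$ by some $T$, except for a set of lines of area $\eta$
in each direction. On almost every line of one of the three directions, the other
two give $|Z|=O(T)$ outside a set of area $O(\eta)$. An affine function is
controlled on a disc by its values on any subset of half the area. So $Z$ is
essentially bounded on compact subsets of $B$.

Let $e$ be a vector whose direction is in the support of $m$. By \eqref{eq:Z} and
continuity in $e$, we have, as distributions,
\[
\bar\partial_e\det(e,Z)=0,\qquad\partial_e^2\det(e,Z)=0 .
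\]
The first expression is sesquilinear in $e$, so for $|e|=1$ it is an affine
function of $v\in\RR^3$. The support of $m$ lies on no circle, so this expression
vanishes identically and $Z$ is holomorphic. The second is cubic in $e$ and vanishes
in at least four directions, so it vanishes identically too. In coordinates,
\[
Z_{2,xx}=Z_{1,yy}=0,\qquad Z_{1,xx}=2Z_{2,xy},\qquad Z_{2,yy}=2Z_{1,xy},
\]
and the solutions of this system are the projective fields. By \eqref{eq:Z}, all
but $o(N_n)$ of the lines meeting $B$ now satisfy
$\|c_\ell-c_\ell^Z\|\le\frac12$. This contradicts $\sigma_n=1$.
\end{proof}

\section{Reduction to arrangements with few lines}\label{sec:zoom}

Lemma \ref{lem:fields} applies only if the number of lines is small compared with
the discriminant. This section proves the statement which provides such
arrangements. Its last clause will be used only in Proposition \ref{prop:real}.

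\begin{prop}\label{prop:zoom}
Let $(L_n)$ be a uniform sequence with positive $3$-excess, and let
$0<\eps_n\to0$. There are indices $n_j\to\infty$ and a uniform sequence $(L'_j)$
with positive $3$-excess, possibly of the other type, such that:

\emph{(a)} $L'_j$ is the image of a subset of $L_{n_j}$ by a map
$z\mapsto(z-z_j)/r_j$ with $r_j>0$;

\emph{(b)} $d_j:=|L'_j|\le1/\eps_{n_j}$;

\emph{(c)} no two lines of $L_j'$ meet in $B(0,d_j^{10})$ at an angle at most
$\eps_{n_j}$.
\end{prop}

In the next two lemmas, $\theta>0$ is fixed, $L$ is any arrangement of $d$ lines,
and $k(\theta)<N\le d$. Let $r_N(p)$ be the least radius of a closed ball with
centre $p$ which meets $N$ lines. It is positive at a good vertex.

\begin{lem}\label{lem:growth}
For every $\lambda\ge1$,
\[
\sum_{p\ \theta\text{-good}}
\#\{\ell\in L:\dist(p,\ell)\le\lambda r_N(p)\}=O_{\theta,\lambda}(Nd^2).
\]
\end{lem}

\begin{proof}
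Fewer than $N$ lines are at distance less than $r_N(p)$ from $p$. So it suffices
to fix $\ell_0\in L$ and to show that $O(Nd)$ good vertices satisfy
\[
r_N(p)\le\delta_p:=\dist(p,\ell_0)\le\lambda r_N(p).
\]
For each such $p$, choose two lines through $p$ making an angle at least
$\theta/2$ with $\ell_0$. They meet $\ell_0$ at points $a_p,b_p$ within distance
$2\delta_p/\theta$ of $p$, and $|a_p-b_p|\ge\theta\delta_p$.

Select the lines of $L$ independently with probability $1/N$. Say that $p$
\emph{survives} if its two lines are selected and no other selected line is at
distance less than $r_N(p)$ from $p$. This has probability at least $1/(4N^2)$. A
survivor $p$ is at distance at least $r_N(p)\ge\delta_p/\lambda$ from every other
survivor. Let $\Sigma$ be the set of points where selected lines cross $\ell_0$.
Its expected size is at most $d/N$, so it is enough to show that there are
$O(|\Sigma|)$ survivors.

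Put $\Sigma_i=\Sigma$ for $i\ll0$, and let $\Sigma_i$ be a maximal
$2^i$-separated subset of $\Sigma_{i-1}$. Each point of $\Sigma$ is at distance
less than $2^{i+1}$ from $\Sigma_i$. For a survivor $p$, define $i$ by
$2^{i+2}\le|a_p-b_p|<2^{i+3}$. The points of $\Sigma_i$ nearest to $a_p$ and $b_p$
are distinct and less than $2^{i+4}$ apart. One of them, say $q$, is therefore not
in $\Sigma_{i+4}$. Assign $p$ to $(q,i)$. There are at most $4|\Sigma|$ pairs with
$q\in\Sigma_i\setminus\Sigma_{i+4}$. The survivors assigned to one pair lie within
$O(2^i)$ of $q$ and are separated by a constant multiple of $2^i$, so their number
is bounded.
\end{proof}

Take a grid of half-open dyadic cubes in $\CC^2=\RR^4$. A cube $Q$ is
\emph{$N$-light} if fewer than $N$ lines are within distance $\diam Q$ of it. The
maximal $N$-light cubes, together with the points where $k_p\ge N$, form a
partition $\mathcal Q_N$ which becomes coarser as $N$ grows. Let $Q_N(p)$ be the
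cell containing $p$. If it is a cube, its $\nu_L$-mass is less than $N^2$ and its
diameter is less than $r_N(p)$. We translate the grid by a random vector, uniformly
distributed in a dyadic cube larger than all the radii under consideration.

\begin{lem}\label{lem:pad}
For $\lambda\ge1$ and $0<\eta<1$ there is an integer $M=M(\lambda,\eta)\ge2$,
depending also on $\theta$, with the following property. If $MN\le d$, the expected
number of $\theta$-good vertices with
$\bar B(p,\lambda r_N(p))\not\subset Q_{MN}(p)$ is at most $\eta d^2$.
\end{lem}

\begin{proof}
Let $\lambda'=128\lambda/\eta$. By Lemma \ref{lem:growth} we can choose $M$ so
that, for all but $\eta d^2/2$ good vertices, fewer than $MN$ lines meet
$\bar B(p,\lambda'r_N(p))$. For such a vertex, the cube containing $p$ whose side
lies in $(\lambda'r_N(p)/8,\lambda'r_N(p)/4]$ is $MN$-light. It fails to contain
$\bar B(p,\lambda r_N(p))$ with probability at most $64\lambda/\lambda'=\eta/2$.
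\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zoom}]
Take a ball $U$ and a subsequence on which the excess is positive. Let $L$ consist
of the $d$ lines of $L_n$ which meet $U$, and let $\nu=\nu_L|_U$. There is
$\gamma>0$ such that $e_3(L,U)\ge5\gamma d^2$ for large $n$. By Lemma
\ref{lem:uniform}, fix $\theta$ such that the vertices in $U$ which are neither
double nor $\theta$-good have mass at most $\gamma d^2$. Put
\[
k=k(\theta),\quad\eta=\frac\gamma{4k},\quad M_0=M(2/\theta,\eta),\quad
M_i=M_0\,M(i,2^{-i}\eta)\quad(i\ge1).
\]
In Steps 1 and 2 we fix a large integer $j$ and take $n=n_j$ sufficiently large in
terms of $j$. Implied constants do not depend on $j$.

\emph{Step 1: a homogeneous cube.} To an ordered pair of lines meeting at $p$
attach the \emph{mark}
\[
\Big(v,\ v',\ \frac{k_p-3}{k_p(k_p-1)}\Big)\in\PP^1\times\PP^1\times[-1,1].
\]
Let $g_1,g_2,\dots$ be dense in the unit ball of real continuous functions of the
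mark. For a set $Q$ with $\nu(Q)>0$, let $\kappa_Q$ be the probability distribution
of the marks of the pairs meeting in $Q\cap U$. The energy
\[
\mathcal E(N)=\sum_{i\le j}\sum_{Q\in\mathcal Q_N}\nu(Q)\,\kappa_Q(g_i)^2
\]
is non-increasing in $N$ and lies between $0$ and $jd^2$. Put
$\delta=1/(jM_j^2)$ and apply the pigeonhole principle to its expectation along the
progression $k(jM_j)^i$, $i\ge1$. We obtain a multiple $N>k$ of $j$, bounded in
terms of $j$ alone, such that for $N'=M_jN$ the expectation of
$\mathcal E(N/j)-\mathcal E(N')$ is at most $\gamma\delta d^2$. This difference
equals $\sum_{Q\in\mathcal Q_{N'}}\Delta(Q)$, where
\[
\Delta(Q)=\sum_{i\le j}\ \sum_{P\in\mathcal Q_{N/j},\,P\subset Q}
\nu(P)\big(\kappa_P(g_i)-\kappa_Q(g_i)\big)^2 .
\]
We may assume $N'\le1/\eps_n$. Call a good vertex $p\in U$ \emph{excellent} if
\begin{enumerate}
\item[(i)] $\bar B(p,2r_N(p)/\theta)\subset Q_{M_0N}(p)$;
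\item[(ii)] $\bar B(p,i\,r_{M_0N}(p))\subset Q_{M_iN}(p)$ for $1\le i\le j$, and
$Q_{N'}(p)\subset U$;
\item[(iii)] no two lines meet in $\bar B(p,N'^{12}r_{M_0N}(p))$ at an angle at
most $\eps_n$.
\end{enumerate}

On average, at most $4\eta d^2$ good vertices in $U$ are not excellent. Indeed,
with $3\eta d^2$ exceptions, Lemma \ref{lem:pad} gives the inclusions of balls in
(i) and (ii), and puts the ball of (iii) in $Q_{N''}(p)$ for some $N''\ge N'$
bounded in terms of $j$. A cube of $\mathcal Q_{N''}$ has fewer than $N''^2$
vertices. Only $o(d^2)$ pairs meet in $U$ at an angle at most $\eps_n$, so the cubes
containing such a point contribute $o(d^2)$ vertices as $n\to\infty$. So do the
cubes which cross $\partial U$: boundedly many have diameter above a given
$\sigma>0$, and the others lie in the $\sigma$-neighbourhood of $\partial U$, whose
mass is small by Lemma \ref{lem:uniform}(a).

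Let $e'(Q)$ be the sum of $k_p-3$ over the double and the excellent vertices in
$Q\cap U$. The expectation of $e'(U)$ is at least $3\gamma d^2$, and
$\nu(U)\le d^2$. Hence there are a grid and a cell $Q\in\mathcal Q_{N'}$ with
\[
e'(Q)>\gamma\nu(Q)+\Delta(Q)/\delta .
\]
This cell contains an excellent vertex, so it is a cube contained in $U$. Since
$e'(Q)\le e_3(L,Q)\le\nu(Q)\le N'^2$, we have
\begin{equation}\label{eq:Q}
e_3(L,Q)\ge\gamma\nu(Q),\qquad\Delta(Q)\le N^2/j .
\end{equation}

\emph{Step 2: the centre and the scale.} Choose $R\subset Q$ in
$\mathcal Q_{M_0N}$ with $e'(R)>\gamma\nu(R)$. The set $G$ of its excellent
vertices satisfies $k|G|>\gamma\nu(R)$. For $p\in G$, take $N$ lines meeting
$\bar B(p,r_N(p))$. At most one line through $p$ makes an angle less than
$\theta/2$ with more than half of them. By (i), each other line through $p$ is
crossed at least $N/2$ times in $R$. Since every point of $G$ lies on two such
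lines, there are at least $\sqrt{|G|}$ of them. So
$\nu(R)\ge\sqrt{|G|}\,N/2$, and therefore $|G|\ge(\gamma N/2k)^2$.

For any point $z$, let $a_i$ be the number of $p\in G$ with
$2^i\le|p-z|<2^{i+1}$. Each of these points lies on two lines whose distance from
$z$ is between $2^{i-1}\theta$ and $2^{i+1}$. Fewer than $M_0N$ lines meet $R$, so
$\sum\sqrt{a_i}=O(N)$. As $\sum a_i\ge|G|-1$, some $a_i$ is at least $cN^2$, where
$c>0$ is a constant.

Apply this to the centre $z$ of a smallest closed ball $\bar B(z,r)$ containing
at least $c'N^2$ points of $G$. The ball $\bar B(z,4r)$ is covered by boundedly many
balls of radius $r/2$. For a small enough constant $c'>0$, it thus contains fewer
than $cN^2$ points of $G$. So the index $i$ just found satisfies $2^i>2r$. Choose
$z_j\in G\cap\bar B(z,r)$ and $r_j=2^{i-1}$. Then $B(z_j,5r_j)$ contains two
subsets of $G$, each with at least $c'N^2$ points, at distance at least $r_j$ from
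each other. In particular $r_j\le\diam R<r_{M_0N}(z_j)$.

Let $L'_j$ be the image under $z\mapsto(z-z_j)/r_j$ of the set of lines meeting
$B(z_j,jr_j)$. By (ii), this ball lies in $Q$, so $|L_j'|<N'$. Moreover fewer than
$M_iN$ lines of $L_j'$ meet $B(0,i)$, for each $i\le j$.

\emph{Step 3: the limit.} Now let $j\to\infty$. Along a subsequence, $(L'_j)$
converges with rate $N$ to a Radon measure $\mu$, the measures $N^{-2}\nu_{L_j'}$
converge to a Radon measure $\nu_\infty$, and $\kappa_Q\to\kappa$. By Step 2, the
support of $\nu_\infty$ has at least two points. By Lemma \ref{lem:uniform}(b),
$\mu$ involves at least three directions.

We claim that the joint distribution of intersection points and marks, divided by
$N^2$, tends to $\nu_\infty\otimes\kappa$. Test it against
$f(p)(g_i-\kappa_Q(g_i))$, with $f$ continuous of compact support, and split the sum
according to the cells $P$ of $\mathcal Q_{N/j}$. Boundedly many cells of rescaled
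diameter above a given $\sigma>0$ meet the support of $f$, and each has mass at most
$(N/j)^2$. On the other cells $f$ is nearly constant. Their total mass is $O(N^2)$,
with a constant depending on $f$, so Cauchy--Schwarz and \eqref{eq:Q} give
\[
\sum\nu(P)\,|\kappa_P(g_i)-\kappa_Q(g_i)|=O\big(N\sqrt{\Delta(Q)}\big)=o(N^2).
\]
This proves the claim. Using the third coordinate of the mark and \eqref{eq:Q}, we
obtain
\begin{equation}\label{eq:excess}
N^{-2}\sum_p(k_p-3)\delta_p\to\gamma'\nu_\infty\qquad\text{with }
\gamma'\ge\gamma .
\end{equation}

Disintegrate $\mu=\int\mu^v\,dm(v)$, where $\mu^v$ is a non-zero Radon measure on
the lines of direction $v$, parametrized by the value of $\alpha_v$. The
non-parallel pairs also converge to $\mu\otimes\mu$. Comparing with the claim, for
almost all pairs $v\ne w$ we find:
\begin{equation}\label{eq:product}
\nu_\infty\text{ is proportional to }\mu^v\otimes\mu^w
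\text{ in the coordinates }(\alpha_v,\alpha_w).
\end{equation}
Choose distinct directions $v_1,v_2,v_3$ such that this holds for each pair of
them, and for $(v_i,w)$ for almost all $w\ne v_i$. Translate so that $0$ is in the
support of $\nu_\infty$, and rescale the three forms so that they read $x$, $y$,
$x+y$. Let $X$ and $Y$ be the supports of $\mu^{v_1}$ and $\mu^{v_2}$; both contain
$0$.

Compare \eqref{eq:product} for $(v_1,v_2)$ and $(v_1,v_3)$. For almost all $x$, and
hence by continuity for all $x\in X$, the translate of $\mu^{v_2}$ by $x$ is one
fixed multiple of $\mu^{v_3}$. So $\mu^{v_2}$ is invariant under $X$, and by
symmetry $\mu^{v_1}$ is invariant under $Y$. Thus
\[
X\subset\operatorname{Stab}\mu^{v_2}\subset Y
\subset\operatorname{Stab}\mu^{v_1}\subset X .
\]
It follows that $X=Y$ is a closed subgroup $\Gamma$ of $\CC$, and that $\nu_\infty$
is a Haar measure on $\Gamma^2$. The support has two points, so $\Gamma\ne0$.

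Let $V$ be the real span of $\Gamma^2$, of dimension $2q$. It is either $\CC^2$ or
a real plane spanning $\CC^2$, and $V/\Gamma^2$ is compact. By
\eqref{eq:product}, almost every $\mu^w$ is a Haar measure on
$\alpha_w(\Gamma^2)$, and $\alpha_w(V)$ has dimension $q$. Let $\bar\mu$ be the
average of the translates of $\mu$ over $V/\Gamma^2$. It is $V$-invariant, carried
by lines meeting $V$ in dimension $q$, and homogeneous of degree $q$ under
dilations.

The measures $\mu$ and $\bar\mu$ differ by bounded displacements. So if we contract
$\mu$ by a factor $\lambda\to\infty$ and divide by $\lambda^q$, it tends to
$\bar\mu$. Likewise $\nu_\infty$, contracted and divided by $\lambda^{2q}$, tends to
a Haar measure on $V$. Contract the translated $L'_j$ by factors $\lambda_j\le j$
tending slowly to infinity. We obtain a uniform sequence with rate $N\lambda_j^q$,
and its $3$-excess is positive by \eqref{eq:excess}. Properties (a) and (b) hold by
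construction, and (c) follows from (iii) at $z_j$ for large $j$.
\end{proof}

\section{The elliptic $H$-constants of the surfaces $A_K$}\label{sec:CM}

It remains to exclude the real type, which Proposition \ref{prop:zoom} allows.

\begin{prop}\label{prop:real}
A uniform sequence of real type does not have positive $3$-excess.
\end{prop}

\begin{proof}
Suppose that one does. Choose coordinates in which $V=\RR^2$ and the vertical
direction has mass zero, and write the lines as $y=u_i(x)=a_ix+b_i$. Removing one
line changes $e_3(L_n,U)$ by $O(N_n)$, and only if the line meets $U$. We may
therefore discard lines so that the slopes are bounded and
$|\im a_i|\le\eps_n^8$, where $\eps_n\to0$ slowly. The sequence remains uniform
with positive $3$-excess.

Apply Proposition \ref{prop:zoom}, which does not change slopes. The directions of
the new limit are real, so by Lemmas \ref{lem:basic} and \ref{lem:limit}(a) it is
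not of complex type. Its plane meets three real directions non-trivially, so it is
a scalar multiple of $\RR^2$. After multiplying by a number of modulus $1$, it is
$\RR^2$.

We drop the index $j$ and write $N$ for the rate, $d$ for the number of lines, and
$\eps=\eps_{n_j}\le1/d$. Let $U$ be a ball with real centre on which the excess is
positive, and keep only the lines meeting a fixed larger ball. Multiply $\CC^2$ by
$e^{\sqrt{-1}\psi}$ with $0\le\psi\le1/d$; this changes neither the slopes nor the
limits. We can choose $\psi$ so that:
\begin{enumerate}
\item[(1)] $|\re(x-x')|\ge d^{-6}|x-x'|$ for the abscissae of any two vertices;
\item[(2)] if two distinct lines satisfy $|a_i-a_l|\le\eps$, then $\re(u_i-u_l)$
does not vanish on the disc $x(U)$;
\item[(3)] $\re(y-u_i(x))\ne0$ for every vertex $(x,y)$ not on the $i$-th line.
\end{enumerate}
Indeed, (1) excludes a set of $\psi$ of measure $O(d^4\cdot d^{-6})$, and (3) a
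finite set. In (2), Proposition \ref{prop:zoom}(c) shows that $u_i-u_l$ is constant
or has its zero at distance at least a constant times $d^{10}$. Its argument then
varies by $O(d^{-10})$ on $x(U)$, so (2) excludes measure $O(d^{-8})$.

Join the abscissae of the vertices in $U$, in the order of their real parts, by a
polygonal path $\zeta(t)$ with $\re\zeta(t)=t$. It lies in $x(U)$, and
$|\zeta'|\le d^6$ by (1). For each line, draw in $\RR^2$ the graph of
$t\mapsto\re u_i(\zeta(t))$ between its first and last vertices in $U$. By (3),
this arc passes through the real part of a vertex in $U$ exactly when the line
passes through that vertex. In particular distinct vertices have distinct real
parts.

Two arcs have at most one common point. For $|a_i-a_l|\le\eps$ this follows from
(2). Otherwise $\re\big((u_i-u_l)\circ\zeta\big)$ is strictly monotone, because
\[
|\re(a_i-a_l)|\ge\eps/2>2\eps^8d^6\ge|\im(a_i-a_l)\,\im\zeta'| .
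\]
So two arcs meet away from the vertices only if their lines do not meet in $U$.

Each arc is within $o(1)$ both of the disc $U\cap\RR^2$ and of the line
$y=(\re a_i)x+\re b_i$. Almost every limiting pair consists of two distinct real
lines, which either meet in the open disc or do not meet in the closed disc. Nearby
lines meet in $U$ in the first case, and have disjoint arcs in the second. Hence
there are $o(N^2)$ crossings away from the vertices.

The vertices in $U$ divide the arcs into $\sum_{p\in U}k_p-O(N)$ edges. Remove one
edge for each crossing. What remains is a simple planar graph, so by Euler's
formula it has at most three times as many edges as vertices. Thus
$\sum_{p\in U}(k_p-3)\le o(N^2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the first assertion fails. By \eqref{eq:Ro} and Theorem
\ref{thm:nonCM}, there are distinct imaginary quadratic fields $K_n$ and
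configurations $C_n$, on surfaces isogenous to $A_{K_n}$, with
$f_1\ge(3+\eps)f_0$. By Lemma \ref{lem:basic}, their designs satisfy
\[
F_1-3F_0\ \ge\ \frac{\eps}{3+\eps}F_1\ \ge\ \frac\eps{6(3+\eps)} .
\]
We may assume that the balanced measures of these designs converge on $\PP^1$ to a
measure $m$, which is balanced.

Lift $C_n$ to $\CC^2$, contract by a factor $\lambda_n$, and let $L_n$ consist of
the lines meeting $B(0,n)$. If $\lambda_n$ grows fast enough, periodicity shows that
$L_n\to\mu_m$ with rate $\lambda_n^2$, and that on the unit ball $B$
\[
\lambda_n^{-4}e_3(L_n,B)=(F_1-3F_0)\operatorname{vol}(B)+o(1).
\]
So $(L_n)$ is uniform with positive $3$-excess.

In suitable linear coordinates, depending on $n$, the directions of $L_n$ are
defined over $K_n$. The concurrencies are then linear equations over $K_n$ in the
constant terms of the lines. Since $K_n$ is dense in $\CC$, the solutions over $K_n$
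are dense among the complex ones. After an arbitrarily small perturbation which
preserves the incidences, $L_n$ is therefore a linear image of an arrangement
defined over $K_n$.

The fields $K_n$ are distinct. So we can choose $\eps_n\to0$ such that
$K_n\notin\mathcal K_d$ for all $d\le1/\eps_n$. Proposition \ref{prop:zoom} gives a
uniform sequence with positive $3$-excess, whose terms are flexible by Lemma
\ref{lem:fields}. By Proposition \ref{prop:rigid} it is not of complex type, and by
Proposition \ref{prop:real} it is not of real type. This contradiction proves the
first assertion. The second follows because $H_{El,A_K}\le-3$.
\end{proof}

\section{Remarks on the exceptional surfaces}

\subsection{Hirzebruch-type inequalities}
Inequality \eqref{eq:nonCM} is an equality for $T_E$, and also in examples with
quadruple points. Let $\tau\in E$ have order $2$. The six curves $x=\pm y$,
$x\in\{0,\tau\}$, $y\in\{0,\tau\}$ on $E\times E$ have $t_2=4$, $t_4=2$ and no other
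singular points.

On an arbitrary Abelian surface, the inequality $f_2\le4f_1$ of Lemma
\ref{lem:basic} reads
\[
t_2+\frac34t_3\ge\sum_{k\ge5}\Big(\frac{k^2}4-k\Big)t_k .
\]
It contains the inequality of \cite{Ro} with coefficients $2k-9$, since the
coefficients differ by $(k-6)^2/4$. It is the counterpart of the inequality for
lines which Bojanowski derived from Langer's orbifold theorem \cite{La} (see
\cite{Po}), and we do not claim it as new.

\subsection{Constants below $-3$}
The fields $\QQ(i)$ and $\QQ(\sqrt{-3})$ are not the only exceptions. Deraux
\cite[Proposition 4.4 and Table 3]{De} describes twelve elliptic curves on
$(\CC/\ZZ[\sqrt{-2}])^2$ with $t_3=16$, $t_4=6$, $t_6=4$ and no other singular
points. Hence $H_{El,A_K}\le-48/13$ for $K=\QQ(\sqrt{-2})$.

We leave open whether $H_{El,A_K}=-3$ for all but finitely many $K$. Our limiting
argument needs $f_1-3f_0$ to be a fixed positive proportion of $f_1$, so it does not
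decide this question.

\end{document}
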